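\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\D}{\mathcal{D}}
\newcommand{\wG}{\widetilde{\Gamma}}
\newcommand{\we}{\tilde{e}}
\newcommand{\wY}{\widetilde{Y}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\thick}{thick}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{\large\bf Composition factors of derived categories\\ of triangular algebras}
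\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The composition factors of derived categories of triangular algebras are determined: they are precisely the derived simple algebras of finite global dimension. Thus every such algebra is a factor in one composition series of an algebra which has another series with only the ground field as a factor. Moreover, a triangular monomial algebra with four simple modules is shown to have infinitely many pairwise non-equivalent composition factors.
\end{abstract}

\section{\large Introduction}

All algebras in this paper are finite dimensional over an algebraically closed field $k$. A recollement \cite{BBD82} whose three terms are derived categories of algebras may be read as a short exact sequence. Taking recollements repeatedly, until only derived simple algebras are left, produces a composition series. The Jordan-H\"older problem asks whether the factors of such a series depend only on the algebra one starts with \cite{AKLY17}. They do for piecewise hereditary algebras \cite{AKL12}, for blocks of group algebras \cite{LY12}, and for derived discrete algebras, as Qin proved in \cite{Qin15}. In general they do not. Counterexamples were found among infinite dimensional algebras \cite{CX12}, then among finite dimensional algebras of infinite global dimension \cite{AKLY17}, and then by Kalck among quasi-hereditary algebras \cite{Kal17}. Liu and Yang built further counterexamples out of arbitrary pairs of derived simple algebras \cite{LY17}.

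These results do not say how large the ambiguity is. The simplest composition series are those with all factors equal to $k$, and the simplest algebras having such a series are the triangular ones, whose quivers contain no oriented cycle. Two questions arise. Which derived simple algebras can occur in the other composition series of a triangular algebra? And does a fixed algebra at least have only finitely many composition factors?

We answer both questions. For the first, the only restriction is finite global dimension: \emph{every derived simple algebra of finite global dimension is a composition factor of a triangular algebra} (Theorem~\ref{Theorem-Triangular} and Corollary~\ref{Corollary-Factors}). One consequence is that the Jordan-H\"older theorem cannot be replaced by a numerical statement. A non-negative function on algebras of finite global dimension which is additive along recollements and vanishes on $k$ is identically zero. For the second question the answer is no: \emph{there is a triangular monomial algebra of dimension $12$ with infinitely many pairwise non-equivalent composition factors} (Theorem~\ref{Theorem-Infinite}). Both results hold at once for unbounded and bounded derived categories, and for $n$-recollements with any $n\ge 1$.

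The closest earlier results are the following. Dlab and Ringel showed that every algebra has the form $e\Gamma e$ with $\Gamma$ quasi-hereditary \cite{DR89c}. Orlov showed that the perfect derived category of an algebra of finite global dimension is admissible in a category with a full exceptional collection \cite{Orl16}. In these constructions the complement is in general only the derived category of a differential graded algebra, so they do not give composition series. Our main work is to arrange that every term is an ordinary algebra (Theorem~\ref{Theorem-Corner}). In the passage from quasi-hereditary to triangular algebras we split a vertex into two and join them again by inverting an arrow. This device is familiar from Neeman, Ranicki and Schofield \cite{NRS04}, whose localizations need not give recollements. The example with infinitely many factors extends those of Kalck \cite{Kal17} and of Bondal and Kuznetsov \cite{Kuz13}.

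Section 2 fixes the terminology and recalls how to construct recollements. In Section 3, an arbitrary algebra of finite global dimension is realized as a stratifying corner of a quasi-hereditary algebra. In Section 4, we pass to triangular algebras and determine their composition factors. Section 5 contains the algebra with infinitely many factors.

\section{\large Recollements and composition series}

Modules are right modules unless stated otherwise, and paths are composed from left to right. For an algebra $A$, let $\D A$ be the unbounded derived category of $\Mod A$, and let $r(A)$ be the number of isomorphism classes of simple modules. We put $D=\Hom_k(-,k)$, and an unadorned $\otimes$ is taken over $k$. For $T\in\D A$, we write $\thick T$ for the thick subcategory generated by $T$, and $T^\perp$ for the full subcategory of objects $Y$ with $\RHom_A(T,Y)=0$.

A \emph{recollement of $\D A$ relative to $\D B$ and $\D C$} consists of a fully faithful triangle functor $\D B\to\D A$ having both adjoints, and an identification of the Verdier quotient with $\D C$. The quotient functor then has a fully faithful left adjoint $j_!$. We use the following facts from \cite[Theorem I and Sections 2, 3]{AKLY17}.

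\begin{itemize}
\item[(R1)] We have $r(A)=r(B)+r(C)$, and $j_!$ preserves compact objects.
\item[(R2)] We have $\gl A<\infty$ if and only if $\gl B<\infty$ and $\gl C<\infty$.
\item[(R3)] If $\gl A<\infty$, then the recollement restricts to the bounded derived categories, and it extends to an $n$-recollement in the sense of \cite{QH16} for every $n\ge1$.
\end{itemize}

Every algebra below whose recollements we consider has finite global dimension. So, by (R3), the level of the derived category and the number $n$ play no role.

\begin{definition}[\cite{AKLY17,Kal17}]
A nonzero algebra $A$ is \emph{derived simple} if $\D A$ has no recollement relative to $\D B$ and $\D C$ with $B\ne0\ne C$. In that case its only \emph{composition series} has the single \emph{factor} $A$. Otherwise, a composition series of $A$ consists of such a recollement together with composition series of $B$ and of $C$, and its factors are the factors of these two series. Factors are considered up to derived equivalence.
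\end{definition}

By (R1), every nonzero algebra has a composition series. The $n$-composition-series of \cite{Qin15} are the special ones in which $C$ is derived simple at each step. We write $B\preceq A$ if, up to derived equivalence, $B$ is reached from $A$ by passing finitely many times to an outer term of a recollement. Then every composition series of $B$ is part of one of $A$.

The next lemma is standard; compare \cite{GL91,AKL11}. All our recollements come from it.

\begin{lemma}\label{Lemma-Recollement}
Let $T$ be a compact object of $\D\Lambda$ with $\Hom(T,T[i])=0$ for $i\ne0$. Let $\Lambda\to X$ be a homomorphism of finite dimensional modules such that $X\in T^\perp$ and the cone lies in $\thick T$. Then $\D\Lambda$ admits a recollement relative to $\D\End(X)$ and $\D\End(T)$. Moreover, $X$ generates $T^\perp$, and $\Hom_\Lambda(X,-)$ is an equivalence from the category of modules lying in $T^\perp$ to $\Mod\End(X)$.
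\end{lemma}

\begin{proof}
As $T$ is compact, $\D\Lambda$ is a recollement of $T^\perp$ and the localizing subcategory generated by $T$. The latter is equivalent to $\D\End(T)$ by \cite{Kel94}. For $Y\in T^\perp$ we have $\RHom_\Lambda(X,Y)\cong\RHom_\Lambda(\Lambda,Y)=Y$. Hence $X$ is a compact generator of $T^\perp$ without self-extensions. So $\RHom_\Lambda(X,-)\colon T^\perp\to\D\End(X)$ is an equivalence, again by \cite{Kel94}, and it preserves cohomology.
\end{proof}

An algebra is \emph{triangular} if its quiver has no oriented cycle. A nonzero triangular algebra $\Delta$ has a simple projective module $e\Delta$. Lemma~\ref{Lemma-Recollement} applies to $T=e\Delta$ and $X=\Delta/\Delta e\Delta$. By induction, $\Delta$ has a composition series all of whose factors are $k$.

\section{\large Stratifying corners of quasi-hereditary algebras}

We start with a quasi-hereditary algebra having a given algebra $A$ as a corner. We then enlarge it in finitely many steps, without changing that corner, until the corner gives a recollement of algebras.

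We use the following recursive form of the definition \cite{CPS88,DR89a}. An algebra $\Lambda$ is \emph{quasi-hereditary} if it is zero, or if it has an idempotent $\varepsilon$ such that $\varepsilon\Lambda\varepsilon=k$, the multiplication $\Lambda\varepsilon\otimes\varepsilon\Lambda\to\Lambda$ is injective, and $\Lambda/\Lambda\varepsilon\Lambda$ is quasi-hereditary. Such algebras have finite global dimension. We need one result of Iyama \cite[Theorem 1.1]{Iya03}:

\begin{itemize}
\item[(I)] Every finite dimensional module over an algebra $E$ is a direct summand of a finite dimensional module $G$ for which $\End_E(G)$ is quasi-hereditary.
\end{itemize}

The following lemma is a special case of a construction of Dlab and Ringel \cite{DR89b}.

\begin{lemma}\label{Lemma-DR}
Let $f\in\Lambda$ be an idempotent and $U=f\Lambda f$. Suppose that $\Lambda f$ and $f\Lambda$ are projective over $U$, and that the multiplication $\Lambda f\otimes_Uf\Lambda\to\Lambda$ is injective. If $U$ and $\Lambda/\Lambda f\Lambda$ are quasi-hereditary, then so is $\Lambda$.
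\end{lemma}

\begin{proof}
We use induction on $r(U)$, the case $U=0$ being clear. Choose $\varepsilon\in U$ as in the definition. By flatness,
$$\Lambda\varepsilon\otimes\varepsilon\Lambda=\Lambda f\otimes_U(U\varepsilon\otimes\varepsilon U)\otimes_Uf\Lambda$$
embeds in $\Lambda f\otimes_Uf\Lambda$, and hence in $\Lambda$. Put $\bar\Lambda=\Lambda/\Lambda\varepsilon\Lambda$ and $\bar U=U/U\varepsilon U=f\bar\Lambda f$. Then $\bar\Lambda f=\Lambda f\otimes_U\bar U$ and $f\bar\Lambda=\bar U\otimes_Uf\Lambda$ are projective over $\bar U$. Their tensor product over $\bar U$ is $\Lambda f\otimes_U\bar U\otimes_Uf\Lambda\cong\Lambda f\Lambda/\Lambda\varepsilon\Lambda$. So $\bar\Lambda$ is quasi-hereditary by induction.
\end{proof}

In the next three lemmas, $\Gamma$ is a quasi-hereditary algebra, $e\in\Gamma$ is an idempotent, and
$$A=e\Gamma e,\qquad E=\Gamma/\Gamma e\Gamma .$$
A square-zero extension of $\Gamma$ is rarely quasi-hereditary. The first lemma repairs this by adding vertices.

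\begin{lemma}\label{Lemma-Gluing}
Let $\pi\colon\wG\to\Gamma$ be a surjective algebra homomorphism whose kernel $Q$ satisfies $Q^2=0$, so that $Q$ is a $\Gamma$-bimodule. Suppose that $Qe=0$ and that $Q$ is injective as a right $E$-module. Let $\we\in\wG$ be an idempotent lifting $e$. Then there are a finite dimensional $E$-module $G$ and a quasi-hereditary algebra $\Lambda$, containing $\wG$ as a corner, such that
$$\we\Lambda\we=\we\wG\we\cong A,\qquad\Lambda\we=\wG\we,\qquad\we\Lambda=\we\wG\oplus\Hom_E(G,eQ),$$
the last as left $A$-modules.
\end{lemma}

\begin{proof}
By (I), choose $G$ having $E\oplus DE$ as a direct summand, with $U=\End_E(G)$ quasi-hereditary. Put $M=\Hom_E(G,Q)$. Then $M$ is a $\Gamma$-$U$-bimodule and $G$ is a $U$-$\Gamma$-bimodule. Since $Q\in\add G$, the right $U$-module $M$ is projective, and the evaluation $M\otimes_UG\to Q$ is bijective. Since $E\in\add G$, the left $U$-module $G=\Hom_E(E,G)$ is projective. Define
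$$\Lambda=\begin{bmatrix}\wG&M\\G&U\end{bmatrix}.$$
Here $\wG$ acts on $M$ and $G$ through $\pi$, the product $M\otimes_UG\to Q\subseteq\wG$ is the evaluation, and the product $G\otimes_{\wG}M\to U$ is zero. This is associative, because $Q$ annihilates both $M$ and $G$.

Let $f$ be the identity of $U$. Then $\Lambda f=M\oplus U$ and $f\Lambda=G\oplus U$ are projective over $U$. The multiplication maps $\Lambda f\otimes_Uf\Lambda$ bijectively onto $Q\oplus M\oplus G\oplus U$, and the quotient by this ideal is $\Gamma$. So $\Lambda$ is quasi-hereditary by Lemma~\ref{Lemma-DR}. The three formulas follow from $eQe=0$, $Ge=0$ and $eM=\Hom_E(G,eQ)$.
\end{proof}

\begin{lemma}\label{Lemma-Reduce}
Suppose that the left $A$-module $e\Gamma$ has finite projective dimension $d\ge1$. Then there is a quasi-hereditary algebra $\Lambda$ with an idempotent $\we$ such that $\we\Lambda\we\cong A$ and $\pd_A\we\Lambda\le d-1$.
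\end{lemma}

\begin{proof}
Write $Y=e\Gamma$, an $A$-$\Gamma$-bimodule. Choose an exact sequence
$$\eta\colon\quad0\to\Omega\to P\to Y\to0$$
of finite dimensional left $A$-modules with $P$ projective. Then $\pd_A\Omega=d-1$. Note that $E\ne0$, since otherwise $Y$ would be projective.

\medskip

{\it Step 1. We enlarge $\eta$ to an extension to which the action of $\Gamma$ lifts.}

For $\gamma\in\Gamma$, let $\rho_\gamma$ denote right multiplication by $\gamma$. Pull-back along the maps $\rho_\gamma\colon Y\to Y$ makes $\Ext^1_A(Y,\Omega)$ a left $\Gamma$-module. It is annihilated by $e$, because $\rho_e$ factors through the projective module $Ye=A$. So it is a left $E$-module.

Put $W=\Hom_k(E,\Omega)$, an $A$-$E$-bimodule with $(w\gamma)(x)=w(\gamma x)$. We have
$$\Ext^1_A(Y,W)=\Hom_k(E,\Ext^1_A(Y,\Omega)).$$
Let $\theta\colon0\to W\to\wY\to Y\to0$ be the extension corresponding to the map $x\mapsto x\eta$. The pull-back of $\theta$ along $\rho_\gamma\colon Y\to Y$ and its push-out along $\rho_\gamma\colon W\to W$ both correspond to $x\mapsto\gamma x\eta$. Therefore, for every $\gamma$, some $A$-endomorphism of $\wY$ preserves $W$ and induces $\rho_\gamma$ on both $W$ and $Y$.

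Evaluation at $1$ is a split epimorphism $W\to\Omega$ of left $A$-modules, and it carries $\theta$ to $\eta$. Its kernel is a direct sum of copies of $\Omega$. So $\wY$ maps onto $P$ with this kernel, and $\pd_A\wY\le d-1$.

\medskip

{\it Step 2. We construct a square-zero extension of $\Gamma$.}

Let $\wG$ consist of the pairs $(\gamma,\varphi)$, where $\gamma\in\Gamma$ and $\varphi$ is an $A$-endomorphism of $\wY$ which preserves $W$ and induces $\rho_\gamma$ on $W$ and on $Y$. With the product $(\gamma,\varphi)(\gamma',\varphi')=(\gamma\gamma',\varphi'\circ\varphi)$, this is an algebra, and $\wY$ is an $A$-$\wG$-bimodule. By Step 1, the projection $\pi\colon\wG\to\Gamma$ is surjective. Its kernel is $Q=\Hom_A(Y,W)$, which has square zero. The bimodule structure is given by
$$(\gamma q)(y)=q(y\gamma),\qquad(q\gamma)(y)=q(y)\gamma .$$
Hence $Qe=0$, and $Q\cong\Hom_k(E,\Hom_A(Y,\Omega))$ is an injective right $E$-module. Also, $q\mapsto q(e)$ is an isomorphism $eQ=\Hom_A(Ye,W)\to W$ of $A$-$E$-bimodules.

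\medskip

{\it Step 3. We compute the new projective dimension.}

Lift $e$ to an idempotent $\we\in\wG$, and identify $\we\wG\we$ with $A$ by means of $\pi$. Since $We=0$, the $A$-submodule $\wY\we$ of $\wY$ maps bijectively onto $Ye=A$. Let $y_0\in\wY\we$ be the preimage of $e$. Then $y_0a=\pi(a)y_0$ for all $a\in\we\wG\we$. So the map $\we\wG\to\wY$, $g\mapsto y_0g$, is $A$-linear. It induces the identity on the quotient $Y$ and the isomorphism $eQ\to W$ on the submodules. Thus $\we\wG\cong\wY$.

Now take $\Lambda$ and $G$ from Lemma~\ref{Lemma-Gluing}. As left $A$-modules,
$$\we\Lambda\cong\wY\oplus\Hom_E(G,\Hom_k(E,\Omega))\cong\wY\oplus\Hom_k(G,\Omega).$$
The last summand is a direct sum of copies of $\Omega$. Hence $\pd_A\we\Lambda\le d-1$.
\end{proof}

\begin{lemma}\label{Lemma-Injective}
There is a quasi-hereditary algebra $\Lambda$ with an idempotent $\we$ such that $\we\Lambda\we\cong A$, the left $A$-modules $\we\Lambda$ and $e\Gamma$ are isomorphic, and the multiplication $\Lambda\we\otimes_A\we\Lambda\to\Lambda$ is injective.
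\end{lemma}

\begin{proof}
Put $J=\Gamma e\otimes_Ae\Gamma$. Let $\mu\colon J\to\Gamma$ be the multiplication, and let $K=\Ker\mu$. Then $eK=0=Ke$, and
\begin{equation}\label{Equation-Mu}
\mu(j)j'=j\mu(j')\qquad\text{for all }j,j'\in J.
\end{equation}
Choose a subspace $C$ of $\Gamma$ complementary to $\Gamma e\Gamma$, and put $V=J\oplus C$. Extend $\mu$ to $p\colon V\to\Gamma$ by the inclusion of $C$. Then $p$ is surjective with kernel $K$, and it identifies $V/J$ with $E$.

Let $\wG$ consist of the pairs $(\gamma,\varphi)\in\Gamma\times\End_k(V)$ such that
$$p(\varphi(v))=\gamma p(v)\quad(v\in V),\qquad\varphi(j)=\gamma j\quad(j\in J).$$
This is a subalgebra. The projection $\pi\colon\wG\to\Gamma$ is surjective, since $\varphi$ can be defined on $C$ by lifting along $p$. Its kernel is $Q=\Hom_k(E,K)$, which has square zero because $K\subseteq J$. The bimodule structure is given by $(\gamma q)(x)=\gamma q(x)$ and $(q\gamma)(x)=q(\gamma x)$. Hence $eQ=0=Qe$, and $Q$ is an injective right $E$-module.

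For $j\in J$, put $\iota(j)=(\mu(j),\ v\mapsto jp(v))$. This lies in $\wG$ by \eqref{Equation-Mu}. The map $\iota\colon J\to\wG$ is injective, as one sees by taking $v$ with $p(v)=1$. The two conditions defining $\wG$ give
$$g\,\iota(j)=\iota(\pi(g)j),\qquad\iota(j)\,g=\iota(j\pi(g))\qquad(g\in\wG).$$
In particular, $\we=\iota(e\otimes e)$ is an idempotent lifting $e$. Since $eQ=0=Qe$, the map $\pi$ identifies $\we\wG$ with $e\Gamma$, and $\wG\we$ with $\Gamma e$. For $g,g'\in\wG$ we have $g\we g'=\iota(\pi(g)e\otimes e\pi(g'))$. So the multiplication $\wG\we\otimes_A\we\wG\to\wG$ is $\iota$, and it is injective.

Finally, take $\Lambda$ from Lemma~\ref{Lemma-Gluing}. Since $eQ=0$, we have $\Lambda\we=\wG\we$ and $\we\Lambda=\we\wG$.
\end{proof}

We can now put the steps together.

\begin{theorem}\label{Theorem-Corner}
Let $A$ be an algebra of finite global dimension. Then there is a quasi-hereditary algebra $\Lambda$ with an idempotent $e$ such that $e\Lambda e\cong A$ and $\D\Lambda$ admits a recollement relative to $\D(\Lambda/\Lambda e\Lambda)$ and $\D A$.
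\end{theorem}

\begin{proof}
Applying (I) to the regular module gives a quasi-hereditary algebra $\Gamma$ with an idempotent $e$ such that $e\Gamma e\cong A$. We have $\pd_Ae\Gamma\le\gl A$. Apply Lemma~\ref{Lemma-Reduce} at most $\gl A$ times, and then Lemma~\ref{Lemma-Injective} once. We obtain a quasi-hereditary algebra $\Lambda$ with an idempotent, again written $e$, such that $e\Lambda e\cong A$, the left $A$-module $e\Lambda$ is projective, and $\Lambda e\Lambda\cong\Lambda e\otimes_Ae\Lambda$.

Tensoring a finite projective resolution of the right $A$-module $\Lambda e$ with $e\Lambda$ shows that $\Lambda e\Lambda\in\thick(e\Lambda)$. So Lemma~\ref{Lemma-Recollement} applies to $T=e\Lambda$ and $X=\Lambda/\Lambda e\Lambda$.
\end{proof}

\section{\large Composition factors of triangular algebras}

We next remove the oriented cycles of a quasi-hereditary algebra. Each vertex in turn is replaced by a source and a sink, at the cost of one more composition factor $k$.

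\begin{definition}
An inclusion of algebras $C\subseteq C'$ with the same identity is \emph{elementary} if there is a finite dimensional $C$-module $Z$ of finite projective dimension such that
$$\RHom_C(Z,Z)\cong k,\qquad\RHom_C(Z,C')=0,\qquad C'/C\in\add Z .$$
\end{definition}

In this situation Lemma~\ref{Lemma-Recollement} applies to $T=Z$ and $X=C'$. We have $\End_C(C')\cong\Hom_C(C,C')$, so every endomorphism is a left multiplication and $\End_C(C')\cong C'$. Thus $\D C$ admits a recollement relative to $\D C'$ and $\D k$. Moreover, $Z^\perp$ contains $C'$ and is closed under direct sums, so it contains all $C'$-modules.

Let $N$ be a right and $M$ a left $C$-module, both finite dimensional, and fix a linear form $N\otimes_CM\to k$. These data define an algebra
$$C^+=\begin{bmatrix}k&N&k\\0&C&M\\0&0&k\end{bmatrix},$$
whose diagonal idempotents we call $e_1,e_2,e_3$. Restricting $N$, $M$ and the form defines $B^+\subseteq C^+$ for every subalgebra $B$ of $C$. If $C$ is triangular, then so is $C^+$.

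\begin{lemma}\label{Lemma-Lift}
Let $N$ and $M$ be $C'$-modules with a form as above. If $C\subseteq C'$ is elementary, then so is $C^+\subseteq C'^+$.
\end{lemma}

\begin{proof}
Let $Z$ be as in the definition, with a finite projective resolution $P_\bullet$. Since $DM$ is a right $C'$-module, we have $D(P_\bullet\otimes_CM)\cong\RHom_C(Z,DM)=0$. Regard $Z$ as a $C^+$-module through the projection $C^+\to C$. Then $P_\bullet\otimes_Ce_2C^+=P_\bullet\oplus(P_\bullet\otimes_CM)$ is a projective resolution of $Z$ over $C^+$. Hence
$$\RHom_{C^+}(Z,Y)\cong\RHom_C(Z,Ye_2)$$
for every $C^+$-module $Y$. This is $k$ for $Y=Z$. It vanishes for $Y=C'^+$, because $C'^+e_2=N\oplus C'$ is a $C'$-module. Finally, $C'^+/C^+=C'/C\in\add Z$.
\end{proof}

\begin{proposition}\label{Proposition-Cut}
Let $\Lambda$ be quasi-hereditary and $s=r(\Lambda)$. Then there is a chain of elementary inclusions
$$\Delta=C_s\subseteq C_{s-1}\subseteq\cdots\subseteq C_1\subseteq C_0$$
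in which $\Delta$ is triangular and $C_0$ is Morita equivalent to $\Lambda$.
\end{proposition}

\begin{proof}
We use induction on $s$, the case $s=0$ being empty. Choose $\varepsilon$ as in the definition of a quasi-hereditary algebra, and put $\bar\Lambda=\Lambda/\Lambda\varepsilon\Lambda$. By induction there is a chain $B_{s-1}\subseteq\cdots\subseteq B_0$ of the required kind, with $B_0=\End_{\bar\Lambda}(\bar P)$ for a progenerator $\bar P$ of $\bar\Lambda$.

\medskip

{\it Step 1. We lift $\bar P$, with its $B_0$-action, to a projective $\Lambda$-module.}

Let $K$ be the kernel of the multiplication $\bar P\otimes\Lambda\to\bar P$. It is a $B_0$-$\Lambda$-bimodule. Put $M=D\Hom_\Lambda(K,\varepsilon\Lambda)$, a left $B_0$-module. The natural map
$$c\colon K\to\Hom_k(\Hom_\Lambda(K,\varepsilon\Lambda),\varepsilon\Lambda)=M\otimes\varepsilon\Lambda$$
is a bimodule homomorphism, and every $\Lambda$-homomorphism $K\to\varepsilon\Lambda$ factors through it. Pushing out along $c$ gives an exact sequence of $B_0$-$\Lambda$-bimodules
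\begin{equation}\label{Equation-P}
0\to M\otimes\varepsilon\Lambda\to P\to\bar P\to0 .
\end{equation}
Since $\bar P\otimes\Lambda$ is projective, $\Hom_\Lambda(K,\varepsilon\Lambda)$ maps onto $\Ext^1_\Lambda(\bar P,\varepsilon\Lambda)$. So the connecting map $\Hom_\Lambda(M\otimes\varepsilon\Lambda,\varepsilon\Lambda)\to\Ext^1_\Lambda(\bar P,\varepsilon\Lambda)$ of \eqref{Equation-P} is surjective. Therefore $\Ext^1_\Lambda(P,\varepsilon\Lambda)=0$.

On the other hand, $\Lambda\varepsilon\Lambda\cong\Lambda\varepsilon\otimes\varepsilon\Lambda$. So $\bar P$ is the quotient of a projective $\Lambda$-module by a submodule in $\add(\varepsilon\Lambda)$. By \eqref{Equation-P} and the horseshoe lemma, the same holds for $P$. This presentation of $P$ splits, so $P$ is projective. Clearly $P\oplus\varepsilon\Lambda$ is a progenerator.

\medskip

{\it Step 2. We define the chain.}

We have $\Hom_\Lambda(\varepsilon\Lambda,P)=P\varepsilon=M$. Put $N=\Hom_\Lambda(P,\varepsilon\Lambda)$. Applying $\Hom_\Lambda(P,-)$ to \eqref{Equation-P} gives an exact sequence
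$$0\to M\otimes N\to\End_\Lambda(P)\to B_0\to0,$$
which is split by the action of $B_0$ on $P$. Hence
$$C_0:=\End_\Lambda(\varepsilon\Lambda\oplus P\oplus\varepsilon\Lambda)=\begin{bmatrix}k&N&k\\M&B_0\oplus(M\otimes N)&M\\k&N&k\end{bmatrix}.$$
This algebra is Morita equivalent to $\Lambda$. Use the composition $N\otimes_{B_0}M\to k$ as the linear form, and put $C_{i+1}=B_i^+\subseteq C_0$ for $0\le i\le s-1$. Then $C_s$ is triangular. By Lemma~\ref{Lemma-Lift}, $C_{i+1}\subseteq C_i$ is elementary for $i\ge1$.

\medskip

{\it Step 3. The inclusion $C_1\subseteq C_0$ is elementary.}

Let $t\in e_1C_1e_3$ be the identity map of $\varepsilon\Lambda$. Define $Z$ by the exact sequence
$$0\to e_3C_1\stackrel{t}{\longrightarrow}e_1C_1\to Z\to0 .$$
Its three components are $(k,N,0)$. For a $C_1$-module $Y$, the complex $\RHom_{C_1}(Z,Y)$ is $Ye_1\to Ye_3$, with right multiplication by $t$ as differential. This complex is $k$ for $Y=Z$, and it is acyclic for $Y=C_0$. The three rows of $C_0/C_1$ are $0$, $(M,M\otimes N,0)$ and $(k,N,0)$. Accordingly, the multiplication $(e_2+e_3)C_0e_1\otimes e_1C_1\to C_0$ induces an isomorphism $(M\oplus k)\otimes Z\cong C_0/C_1$ of $C_1$-modules.
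\end{proof}

We arrive at the main result of the paper.

\begin{theorem}\label{Theorem-Triangular}
An algebra $A$ has finite global dimension if and only if $A\preceq\Delta$ for some triangular algebra $\Delta$. More precisely, if $\gl A<\infty$, then there are algebras $\Delta=C_s,C_{s-1},\dots,C_0$ and $B$ such that

{\rm (1)} $\Delta$ is triangular;

{\rm (2)} $\D C_i$ admits a recollement relative to $\D C_{i-1}$ and $\D k$ for $1\le i\le s$;

{\rm (3)} $\D C_0$ admits a recollement relative to $\D B$ and $\D A$.
\end{theorem}

\begin{proof}
If $A\preceq\Delta$, then $\gl A<\infty$ by (R2). Conversely, take $\Lambda$ and $e$ from Theorem~\ref{Theorem-Corner}, put $B=\Lambda/\Lambda e\Lambda$, and apply Proposition~\ref{Proposition-Cut} to $\Lambda$.
\end{proof}

\begin{corollary}\label{Corollary-Factors}
The composition factors of triangular algebras are precisely the derived simple algebras of finite global dimension. Given any finite list of the latter, with repetitions allowed, there is an algebra having one composition series whose factors include this list, and another whose factors are all $k$.
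\end{corollary}

\begin{proof}
Apply Theorem~\ref{Theorem-Triangular} to the direct product of the algebras in the list.
\end{proof}

Call a real valued function $\phi$ on algebras of finite global dimension \emph{additive} if $\phi(A)=\phi(B)+\phi(C)$ whenever $\D A$ admits a recollement relative to $\D B$ and $\D C$. If the Jordan-H\"older theorem held, the multiplicity of each derived simple algebra would be a non-negative additive function.

\begin{corollary}\label{Corollary-Additive}
A non-negative additive function $\phi$ with $\phi(k)=0$ is identically zero.
\end{corollary}

\begin{proof}
Such a function vanishes on triangular algebras. In the notation of Theorem~\ref{Theorem-Triangular}, we get $\phi(A)+\phi(B)=\phi(\Delta)=0$.
\end{proof}

\begin{remark}
Theorem~\ref{Theorem-Triangular} gives no information on the factors of $B$, and we do not know whether they can all be taken to be $k$. For algebras of finite global dimension, the Cartan determinant is multiplicative along recollements \cite{QH16}. So a positive answer would imply the Cartan determinant conjecture; see \cite{Eno26,LSZ26} for recent work on it.
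\end{remark}

\section{\large An algebra with infinitely many composition factors}

In Corollary~\ref{Corollary-Factors}, the triangular algebra grows with the list of factors. We now show that one fixed algebra can have infinitely many.

For $d\ge1$, let $A_d$ be the algebra with two vertices $1$ and $2$, arrows $x,y\colon1\to2$ and $z_1,\dots,z_d\colon2\to1$, and relations $xz_i=0=z_iy$ for all $i$. Its nonzero paths are the subpaths of the paths $yz_ix$. The algebra $A_1$ is one of the Fibonacci algebras of \cite{Hap91}; see \cite{LY16} for algebras of this kind.

For $p,q\ge1$, let $\Lambda_{p,q}$ be the algebra with vertices $u,1,2$, arrows
$$\alpha_1,\dots,\alpha_p\colon u\to1,\qquad x,y\colon1\to2,\qquad\beta_1,\dots,\beta_q\colon2\to u,$$
and relations $\alpha_ly=0=x\beta_i$ for all $l$ and $i$. Its nonzero paths are the subpaths of the paths $y\beta_i\alpha_lx$. The algebra $\Lambda_{1,1}$ is the counterexample of \cite{Kal17}.

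\begin{lemma}\label{Lemma-Ad}
{\rm (1)} $\D\Lambda_{p,q}$ admits a recollement relative to $\D k$ and $\D A_{pq}$.

{\rm (2)} The algebras $A_d$, $d\ge1$, are derived simple and pairwise not derived equivalent.
\end{lemma}

\begin{proof}
(1) Put $\Lambda=\Lambda_{p,q}$ and $e=e_1+e_2$. Then $e\Lambda e\cong A_{pq}$, the paths $\beta_i\alpha_l$ being the arrows from $2$ to $1$. The quotient $\Lambda/\Lambda e\Lambda$ is the simple module at $u$, and
$$\Lambda e\Lambda=e\Lambda\oplus\rad(e_u\Lambda)=e\Lambda\oplus\bigoplus_{l=1}^p\alpha_l\Lambda .$$
For each $l$ there is an exact sequence
$$0\to e_2\Lambda\stackrel{y}{\longrightarrow}e_1\Lambda\stackrel{\alpha_l}{\longrightarrow}\alpha_l\Lambda\to0 .$$
So $\Lambda e\Lambda\in\thick(e\Lambda)$, and Lemma~\ref{Lemma-Recollement} applies.

(2) These sequences also show that the simple module at $u$ has finite projective dimension. The radicals of $e_2\Lambda$ and $e_1\Lambda$ are $\bigoplus_i\beta_i\Lambda\cong(e_u\Lambda)^q$ and $x\Lambda\oplus y\Lambda\cong S_2\oplus e_2\Lambda$, where $S_2$ is the simple module at $2$. Hence $\gl\Lambda_{p,q}<\infty$. By (1) and (R2), $\gl A_d<\infty$ for all $d$.

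Counting paths, the Cartan matrix of $A_d$ is
$$\begin{bmatrix}d+1&d+2\\d&d+1\end{bmatrix}.$$
Let $X$ be a compact object with class $m_1[e_1A_d]+m_2[e_2A_d]$ in the Grothendieck group. Then
$$\chi(X):=\sum_i(-1)^i\dim_k\Hom(X,X[i])=(d+1)(m_1+m_2)^2 .$$
So $d+1$ is the least positive value of $\chi$, and $d$ is a derived invariant.

Suppose that $\D A_d$ admits a recollement relative to $\D B$ and $\D C$ with $B\ne0\ne C$. By (R1) and (R2), $C$ has one simple module and finite global dimension. So it is Morita equivalent to $k$. The image under $j_!$ of the simple module is then a compact object $X$ with $\chi(X)=1$. This is impossible, as $d\ge1$.
\end{proof}

\begin{theorem}\label{Theorem-Infinite}
Let $\Delta$ be the triangular algebra given by the quiver
$$\xymatrix@C=3.5pc{1\ar@<0.5ex>[r]^{x}\ar@<-0.5ex>[r]_{y}&2\ar[d]^{\beta}\\0\ar[u]^{\alpha}\ar@<0.5ex>[r]^{a}\ar@<-0.5ex>[r]_{b}&3}$$
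with the relations $\alpha y=0=x\beta$. For every $j\ge1$, it has a composition series with the three factors $k$, $k$ and $A_{j(j+1)}$. In particular, $\Delta$ has infinitely many pairwise non-equivalent composition factors.
\end{theorem}

\begin{proof}
Put $f=e_0+e_3$. Both paths from $0$ to $3$ through the vertex $1$ are zero, so $U=f\Delta f$ is the Kronecker algebra with arrows $a$ and $b$. We have
$$f\Delta=U\oplus k\alpha\oplus k\alpha x,\qquad\Delta f=U\oplus k\beta\oplus ky\beta .$$
In the first sum the last two summands are copies of the left $U$-module $Ue_0$. In the second they are copies of the right $U$-module $e_3U$. Thus $f\Delta$ and $\Delta f$ are projective over $U$.

For $i\ge0$, let $X_i$ be the indecomposable preprojective $U$-module of dimension $i$ at the vertex $0$ and $i+1$ at the vertex $3$. Fix $j\ge1$. We use the following standard facts about Kronecker modules. We have $\RHom_U(X_i,X_i)\cong k$ for all $i$. The module $X_{j+1}$ is not projective, so $\Hom_U(X_{j+1},U)=0$. A finite dimensional $U$-module lies in $X_{j+1}^\perp$ if and only if it lies in $\add X_j$.

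Put $Z=X_{j+1}\otimes_Uf\Delta$. Since $f\Delta$ is flat over $U$, we have $\pd_\Delta Z\le1$ and
$$\RHom_\Delta(Z,Y)\cong\RHom_U(X_{j+1},Yf)$$
for every $\Delta$-module $Y$. It follows that $\RHom_\Delta(Z,Z)\cong k$. Since $\Delta f$ is projective over $U$, it also follows that $\Hom_\Delta(Z,\Delta)=0$. Therefore the middle term of the universal extension
$$0\to\Delta\to X\to\Ext^1_\Delta(Z,\Delta)\otimes Z\to0$$
lies in $Z^\perp$. By Lemma~\ref{Lemma-Recollement}, $\D\Delta$ admits a recollement relative to $\D\End(X)$ and $\D k$. Moreover, the finite dimensional $\End(X)$-modules correspond to the $\Delta$-modules $Y$ with $Yf\in\add X_j$.

The functor $V\mapsto X_j\otimes V$ is an equivalence from finite dimensional vector spaces to $\add X_j$. So such a module $Y$ amounts to three vector spaces $V,Y_1,Y_2$ and linear maps
$$\alpha\colon k^j\otimes V\to Y_1,\qquad x,y\colon Y_1\to Y_2,\qquad\beta\colon Y_2\to k^{j+1}\otimes V,$$
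subject only to $\alpha y=0=x\beta$. A morphism amounts to three linear maps compatible with these. Writing $\alpha$ and $\beta$ in components, we obtain exactly the category of finite dimensional $\Lambda_{j,j+1}$-modules, with $V$ placed at the vertex $u$. Hence $\End(X)$ is Morita equivalent to $\Lambda_{j,j+1}$. The theorem now follows from Lemma~\ref{Lemma-Ad}.
\end{proof}

\begin{remark}
(1) The algebra $\Delta$ has dimension $12$ and global dimension $2$. In the series just constructed, the right-hand term of each recollement is derived simple. So by (R3) they are $n$-composition-series in the sense of \cite{Qin15}, for every $n\ge1$.

(2) An algebra of finite global dimension with at most two simple modules is either derived simple or has only the factors $k,k$. With three simple modules the Jordan-H\"older theorem fails, as $\Lambda_{1,1}$ shows. We do not know whether three simple modules allow infinitely many composition factors.
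\end{remark}

\end{document}
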